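\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{carat}{Carath{\'e}odory Theorem}
\newtheorem*{distortion}{Koebe Distortion Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ov}[1]{\overline{#1}}

\title{A short proof of the computable Carath{\'e}odory Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Riemann mapping of a simply-connected domain extends to its prime ends. Binder, Rojas and Yampolsky proved that this extension is computable whenever the mapping is. We give a short proof of their theorem, in which the estimates of harmonic measure are replaced by the maximum principle for one explicit function. The square-root modulus of continuity is retained.
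\end{abstract}

\maketitle

\section{Introduction}

Write $\DD$ for the open unit disk, and let $W\subset\CC$ be a bounded simply-connected domain with a base point $w$. By the Riemann Mapping Theorem there is exactly one conformal isomorphism
$$\phi:W\to\DD\quad\text{with }\phi(w)=0,\ \phi'(w)>0.$$
We denote its inverse by $f$. The boundary behavior of these maps is described in terms of the space $\widehat W$, obtained by adjoining to $W$ its prime ends (see \cite{Mil,Pom}):

\begin{carat}
The map $\phi$ extends to a homeomorphism $\hat\phi:\widehat W\to\ov\DD$.
\end{carat}

\noindent
The statement gives no rate of convergence at the boundary, and so it leaves a question open:

\medskip
\noindent
{\sl Does an algorithm for $\phi$ in the interior of $W$ yield an algorithm for $\hat\phi$?}

\medskip
\noindent
The main theorem of Binder, Rojas and Yampolsky \cite{BRY} says that it does. Its proof rests on an inequality of the form
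\begin{equation}\label{eq:intro}
\diam\phi(E)\leq C\sqrt{\diam E},
\end{equation}
where $E$ is a crosscut. In \cite{BRY} the radial and the angular size of $\phi(E)$ are estimated separately. The argument uses Koebe's theorems, Beurling's projection theorem, comparisons of harmonic measure in several auxiliary domains, and an explicit harmonic measure in a slit domain.

We prove \eqref{eq:intro} for every path-connected $E\subset W$ in one step. After a M{\"o}bius change of variable, $f$ becomes a normalized univalent function $g$, and a path in $\phi(E)$ has its endpoints on the real axis, on opposite sides of $0$. If $x$ is one of the endpoints, then
$$F(u)=\frac{u}{g(u)}-\frac{u}{g(x)}$$
is bounded in $\DD$, is small along the path, and equals $1$ at the origin. The maximum principle for $F(u)\ov{F(\bar u)}$ turns these three facts into \eqref{eq:intro}. The main theorem follows at once, and the whole argument is contained in \S\ref{sec:koebe} and \S\ref{sec:proof1}. We also derive the two other computability theorems of \cite{BRY}. For these we need a bound in the opposite direction, which comes from Wolff's Lemma, as it does in \cite{BRY}.

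Definitions are recalled in \S\ref{sec:comp} and \S\ref{sec:carat}, and the theorems are stated in \S\ref{sec:results}. The classical tools are collected in \S\ref{sec:complex}, and \S\ref{sec:proofs} contains the proofs.

Inequality \eqref{eq:intro} itself is classical; estimates of this type go back to Lavrentieff \cite{Lav} and Ferrand \cite{Fer}. It can also be deduced from Koebe's theorem and the diameter form of the Gehring--Hayman theorem (\cite{GH}, \cite[Chapter 4]{Pom}), and our choice of a point on a hyperbolic geodesic comes from that circle of ideas. Multiplying a function by its reflection is an old device, associated with Lindel{\"o}f \cite{Lin}. Our contribution is the use of the function $F$, which we have not seen elsewhere. The other known route to an effective bound is the length-area method. McNicholl used it to compute boundary extensions for locally connected boundaries \cite{McN1}, and to obtain an explicit counterpart of \eqref{eq:intro} \cite{McN2}. That route requires a separation argument in the plane, and the resulting bound is only logarithmic. A survey of the subject is given in \cite{RY}.

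\section{Background on Computability}\label{sec:comp}

Our terminology agrees with \cite{BRY}; a general reference is \cite{Wei}. Consider a metric space with a distinguished dense sequence of \emph{ideal} points. In subsets of $\CC$ these are the rational points. An \emph{oracle} for a point $x$ supplies, for each $n$, an ideal point within $2^{-n}$ of $x$. A map $H$ between two such spaces is \emph{computable} if some algorithm, given $n$ and an oracle for $x$, returns an ideal point within $2^{-n}$ of $H(x)$. We use the standard fact that the maximum of a computable real function over $\ov\DD\times\ov\DD$ is computable, uniformly in any parameters.

An oracle for an open set \emph{as a lower-computable set} lists rational disks whose union is that set. For a closed set, such an oracle lists the open rational disks which meet it. An \emph{oracle for a compact set}, without qualification, supplies finite unions of closed rational disks within Hausdorff distance $2^{-n}$ of it.

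In the interior of the domain we have Hertling's effective Riemann Mapping Theorem:

\begin{thm}[\cite{Her}]\label{hertling}
There is an algorithm which computes $\phi:W\to\DD$ and $f:\DD\to W$ from an oracle for $w$ and oracles for $W$ and $\partial W$ as lower-computable sets.
\end{thm}

\noindent
It is not needed for Theorem \ref{main1}, where the computability of $\phi$ is a hypothesis.

\section{Carath{\'e}odory Theory}\label{sec:carat}

\subsection{Prime ends}
A \emph{crosscut} is an open simple arc $\gamma\subset W$ with two distinct endpoints on $\partial W$. It splits $W$ into two components and lies on the boundary of both. When $w\notin\gamma$, the component not containing $w$ is denoted $N_\gamma$.

A \emph{fundamental chain} is a decreasing sequence $(N_{\gamma_j})$ in which the crosscuts $\gamma_j$ have disjoint closures and $\diam\gamma_j\to0$. Two chains are equivalent if each member of either one contains a member of the other. The equivalence classes are the \emph{prime ends}. If $(N_{\gamma_j})$ belongs to the prime end $p$, then any sequence of points $z_j\in N_{\gamma_j}$ converges to $p$ in $\widehat W$. Hence
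\begin{equation}\label{eq:closure}
\hat\phi(p)\in\ov{\phi(N_{\gamma_j})}\quad\text{for every }j.
\end{equation}

\subsection{Representations of prime ends}
A \emph{representation} of $p$ is a sequence of simple polygonal curves $t_j:(0,1)\to\CC$ with rational coefficients and $\diam t_j\to0$, such that $t_j$ contains a crosscut $\tau_j$ through the marked point $t_j(1/2)$, and $(N_{\tau_j})$ is a fundamental chain of $p$. The condition $t_j(1/2)\in\tau_j$ is implicit in \cite{BRY}, where the proof relies on it. It is what distinguishes $\tau_j$ from the other crosscuts that $t_j$ may contain.

\subsection{The crosscut distance}
By a \emph{cut} we mean either a crosscut avoiding $w$, or a Jordan curve in $W$ with $w$ in its exterior. In the second case $N_\gamma$ denotes the interior of $\gamma$, which lies in $W$. The \emph{crosscut distance} on $W\setminus\{w\}$ is
$$\dist_C(z,z')=\inf\{\diam\gamma:\ \gamma\text{ is a cut and }z,z'\in N_\gamma\}$$
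(see \cite[\S3.1]{BRY} and \cite[\S4.1]{RY}). In Theorem \ref{main2}, as in \cite{BRY}, the space $\widehat W$ is regarded as the completion in this metric, and its ideal points are the rational points of $W$. That $\dist_C$ is itself computable is a separate statement \cite[\S3.3]{BRY}. We neither use nor reprove it, since our algorithms never evaluate $\dist_C$.

\subsection{Locally connected boundaries}
When $\partial W$ is locally connected, $f$ has a continuous extension $\ov f:\ov\DD\to\ov W$. A \emph{Carath{\'e}odory modulus} is a strictly increasing function $\eta:(0,a)\to\RR$ such that $\diam N_\gamma<\eta(r)$ whenever $\gamma$ is a crosscut avoiding $w$ and $\diam\gamma<r<a$.

\section{Statements of the main results}\label{sec:results}

The four statements below are due to Binder, Rojas and Yampolsky, and they carry the same numbers as in the arXiv version of \cite{BRY}. Throughout, $W$ is a bounded simply-connected domain and $w\in W$. The main theorem is:

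\begin{thm}\label{main1}
If $\phi$ is computable, then there is an algorithm which computes $\hat\phi(p)$ from any representation of any prime end $p$.
\end{thm}

\begin{cor}\label{cormain1}
A single algorithm computes $\hat\phi(p)$ from a representation of $p$, an oracle for $w$, and oracles for $W$ and $\partial W$ as lower-computable sets.
\end{cor}

\noindent
The next theorem treats $\hat\phi$ as a map of metric spaces.

\begin{thm}\label{main2}
Given oracles for $w$ and $\partial W$, the maps $\hat\phi:\widehat W\to\ov\DD$ and $\hat f=\hat\phi^{-1}:\ov\DD\to\widehat W$ are computable.
\end{thm}

\noindent
The last one settles the locally connected case.

\begin{thm}\label{main3}
Let $\partial W$ be locally connected and let $f$ be computable. Then $\ov f$ is computable if and only if $(W,w)$ has a computable Carath{\'e}odory modulus $\eta$ with $\eta(r)\to0$ as $r\to0$.
\end{thm}

\noindent
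The remaining two theorems of \cite[\S4]{BRY} construct examples, and we do not revisit them.

\section{Preliminaries from Complex Analysis}\label{sec:complex}

We fix rational numbers $d$ and $R$ with
$$0<d\leq\dist(w,\partial W),\qquad R\geq\diam W.$$
The Schwarz Lemma, applied to $\phi$ on the disk $B(w,d)$, gives $f'(0)\geq d$.

\subsection{Distortion and reflection}\label{sec:koebe}
We quote the lower bounds from \cite[Theorem 1.3]{Pom}.

\begin{distortion}
If $g$ is univalent in $\DD$, then for all $u\in\DD$
$$|g(u)-g(0)|\geq\frac{|g'(0)|\,|u|}{(1+|u|)^2},\qquad |g'(u)|\geq\frac{|g'(0)|\,(1-|u|)}{(1+|u|)^3}.$$
\end{distortion}

\noindent
In particular,
\begin{equation}\label{eq:koebe}
|g(u)-g(0)|\geq\tfrac14|g'(0)|\,|u|,\qquad |g'(u)|\geq\tfrac1{16}|g'(0)|\,(1-|u|^2).
\end{equation}

\begin{lem}[Lindel{\"o}f's reflection argument]\label{reflect}
Let $F$ be bounded and holomorphic in $\DD$, and let $\Gamma$ be a path in $\DD$ whose endpoints are real and of opposite signs. Then
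$$|F(0)|^2\leq\sup_\DD|F|\cdot\max_\Gamma|F|.$$
\end{lem}

\begin{proof}
We may assume $0\notin\Gamma$. Let $\Gamma^*$ be the mirror image of $\Gamma$ in the real axis. The argument changes by an odd multiple of $\pi$ along $\Gamma$, and by the same amount on the way back along $\Gamma^*$. So this loop winds around $0$, and the component of $0$ in $\CC\setminus(\Gamma\cup\Gamma^*)$ is relatively compact in $\DD$. On $\Gamma\cup\Gamma^*$ the holomorphic function $F(u)\ov{F(\bar u)}$ is bounded in modulus by the right-hand side. Apply the maximum principle.
\end{proof}

\subsection{Wolff's Lemma}
The following lemma \cite{Wolff} is used only for Theorems \ref{main2} and \ref{main3}. Put
$$\theta(r)=4R\,(\log 1/r)^{-1/2},\qquad 0<r<1.$$

\begin{lem}\label{wolff}
Let $z\in\DD$, $0<r<1$, and $C_\rho=\DD\cap\partial B(z,\rho)$. The set of $\rho\in(r,\sqrt r)$ for which $f(C_\rho)$ has length less than $\theta(r)$ has positive measure.
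\end{lem}

\begin{proof}
Let $\ell(\rho)$ be this length. By Cauchy--Schwarz, $\ell(\rho)^2\leq2\pi\rho\int_{C_\rho}|f'|^2\,ds$. Since $W$ fits in a square of side $R$,
$$\int_r^{\sqrt r}\ell(\rho)^2\,\frac{d\rho}{\rho}\leq2\pi\operatorname{Area}(W)<8R^2=\int_r^{\sqrt r}\theta(r)^2\,\frac{d\rho}{\rho}.\qedhere$$
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main1}}\label{sec:proof1}
We begin with the precise form of \eqref{eq:intro}.

\begin{prop}\label{key}
For every path-connected set $E\subset W$,
$$\diam\phi(E)\leq100\,(\diam E/d)^{1/2}.$$
\end{prop}

\begin{proof}
Take distinct $z_1,z_2\in\phi(E)$ and set $\delta=|z_1-z_2|$. On the hyperbolic geodesic segment joining them, choose a point $m$ with $|m-z_1|=|m-z_2|$. For a suitable $\lambda$ with $|\lambda|=1$, the automorphism
$$T(u)=\frac{m+\lambda u}{1+\bar m\lambda u}$$
of $\DD$ sends two real points of opposite signs to $z_1$ and $z_2$. One of these two points, call it $x$, satisfies $\Re(\bar m\lambda x)\geq0$. Then
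\begin{equation}\label{eq:x}
\frac\delta2\leq|T(x)-m|=\frac{|x|\,(1-|m|^2)}{|1+\bar m\lambda x|}\leq|x|\,(1-|m|^2).
\end{equation}
Let $A=(f\circ T)'(0)=\lambda(1-|m|^2)f'(m)$. By \eqref{eq:koebe} and \eqref{eq:x},
\begin{equation}\label{eq:A}
x^2|A|\geq\frac{d}{16}\,x^2(1-|m|^2)^2\geq\frac{d\,\delta^2}{64}.
\end{equation}

The function $g=(f\circ T-f(m))/A$ is univalent, with $g(0)=0$ and $g'(0)=1$. So $|g(u)|\geq|u|/4$ by \eqref{eq:koebe}. Consider
$$F(u)=\frac{u}{g(u)}-\frac{u}{g(x)}=\frac{u}{g(u)}\cdot\frac{g(x)-g(u)}{g(x)}.$$
It is holomorphic in $\DD$, and $F(0)=1$. The first expression shows that
$$|F|\leq4+\frac4{|x|}\leq\frac8{|x|}\quad\text{in }\DD.$$
Join the two real points by a path $\Gamma\subset T^{-1}(\phi(E))$. For $u\in\Gamma$ we have $|g(x)-g(u)|\leq\diam E/|A|$, so the second expression shows that
$$|F|\leq\frac{16\diam E}{|x|\,|A|}\quad\text{on }\Gamma.$$
Lemma \ref{reflect} and \eqref{eq:A} now give
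$$1\leq\frac{128\diam E}{x^2|A|}\leq\frac{8192\diam E}{d\,\delta^2}.\qedhere$$
\end{proof}

\noindent
The exponent $1/2$ is optimal, as one sees at the tip of a slit.

\begin{cor}\label{side}
For every cut $\gamma$,
$$\diam\phi(\gamma\cup N_\gamma)\leq200\,(\diam\gamma/d)^{1/2}.$$
\end{cor}

\begin{proof}
Set $\delta=100(\diam\gamma/d)^{1/2}$; we may assume $\delta<1$. By Proposition \ref{key}, $\phi(\gamma)$ lies in the closed disk $\Delta$ of radius $\delta$ about any chosen point of $\ov{\phi(\gamma)}$. It suffices to show that $\phi(N_\gamma)\subset\Delta$. For a Jordan curve this is the maximum principle. For a crosscut, choose the center of $\Delta$ on the unit circle. Then $\DD\setminus\Delta$ is connected, contains $0$ and misses $\phi(\gamma)$, so it misses $\phi(N_\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The number $d$ is built into the algorithm. On input $n$, read the representation until a curve with $\diam t_j<2^{-2n-18}d$ appears. Output the value of $\phi$ at the rational point $t_j(1/2)$, computed with precision $2^{-n-1}$. This is correct because, by \eqref{eq:closure} and Corollary \ref{side} applied to $\tau_j$,
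$$|\phi(t_j(1/2))-\hat\phi(p)|\leq200\cdot2^{-n-9}<2^{-n-1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cormain1}]
The algorithm above needs only $\phi$ and $d$. Theorem \ref{hertling} supplies $\phi$. To find $d$, search for a disk $B(c,\rho)$ listed by the oracle for $W$ and a rational $d>0$ with $|w-c|+d<\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
For the inverse map we need to know that nearby points of $\DD$ are enclosed by a small cut.

\begin{prop}\label{converse}
If $z_1,z_2\in\DD\setminus\{0\}$ and $|z_1-z_2|<r<1/4$, then there is a cut $\gamma$ with $\diam\gamma<\theta(r)$ and $f(z_1),f(z_2)\in N_\gamma$.
\end{prop}

\begin{proof}
Suppose $|z_1|\leq1/2$. Cauchy's estimate gives $|f'|\leq4R$ in $B(z_1,r)$. Take a Jordan curve in this disk with $z_1,z_2$ inside and $0$ outside. Its image has diameter at most $8Rr<\theta(r)$.

Suppose $|z_1|>1/2$. Apply Lemma \ref{wolff} with $z=z_1$, choose $\rho\neq1-|z_1|$, and let $\gamma=f(C_\rho)$. Since $r<\rho<1/2$, the curve $C_\rho$ separates $z_1,z_2$ from $0$. As $\gamma$ has length less than $\theta(r)$, it is either a Jordan curve around $f(z_1),f(z_2)$ or an arc with endpoints on $\partial W$. So $\gamma$ is the required cut, unless it is an arc whose two endpoints are the same point $a$.

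In that case we move one endpoint. Let $\zeta$ be an endpoint of $C_\rho$, let $s>0$ be small, and let $V$ be the component of $W\cap B(a,s)$ containing the corresponding tail of $\gamma$. Since $a$ is not isolated in $\partial W$, the set $V$ is a proper subset of $B(a,s)\setminus\{a\}$. Hence it has a boundary point in this punctured disk, and that point lies on $\partial W$. A point of $V$ close to it is joined within $V$, by a segment, to a nearest point $b\in\partial W$, and $b\neq a$. So there is a simple arc in $V\cup\{b\}$ which runs from $\gamma$ to $b$ and meets $\gamma$ only at its initial point. Replace the tail of $\gamma$ beyond that point by this arc.

The result is a crosscut of diameter at most $\diam\gamma+2s$. By Proposition \ref{key} applied to $V$, its image in $\DD$ differs from $C_\rho$ only in a neighborhood of $\zeta$ that shrinks with $s$. For small $s$ this image therefore still misses $[z_1,z_2]$ and crosses $[0,z_1]$ exactly once, transversally. Thus it separates $z_1,z_2$ from $0$.
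\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The oracle for $\partial W$ provides $R$. It also lets us list the rational disks that meet $\partial W$, and those whose closures miss $\partial W$. The disks of the second kind that are linked to $w$ by a finite chain of overlapping disks of the same kind have union $W$. So we obtain $\phi$ and $d$ as in Corollary \ref{cormain1}.

Corollary \ref{side} and Proposition \ref{converse} give the following two inequalities on dense subsets, and hence everywhere by continuity:
\begin{align}
|\hat\phi(y)-\hat\phi(y')|&\leq200\,(\dist_C(y,y')/d)^{1/2}&&\text{for }y,y'\in\widehat W,\label{eq:one}\\
\dist_C(\hat f(\zeta),\hat f(\zeta'))&\leq\theta(r)&&\text{for }\zeta,\zeta'\in\ov\DD,\ |\zeta-\zeta'|<r<1/4.\label{eq:two}
\end{align}

To compute $\hat\phi(y)$, ask the oracle for an ideal point $z$ with $\dist_C(z,y)<2^{-2n-18}d$, and evaluate $\phi(z)$ with precision $2^{-n-1}$. By \eqref{eq:one}, the error is less than $2^{-n}$.

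To compute $\hat f(\zeta)$, pick a rational $r<1/4$ with $\theta(r)<2^{-n}$. Test the rational points $z\in W$ in parallel until one is found with $|\phi(z)-\zeta|<r$, and output it. Such a point exists, and $\dist_C(z,\hat f(\zeta))<2^{-n}$ by \eqref{eq:two}.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
The deduction follows the outline of \cite{BRY}, with the two estimates above as its input.

Let $\eta$ be a computable Carath{\'e}odory modulus tending to $0$. Given $n$, find a rational $s$ in its domain with $s+\eta(s)<2^{-n-1}$, and then a rational $r<1/4$ with $\theta(r)<s$. A cut $\gamma$ of diameter less than $s$ has $\diam N_\gamma<\eta(s)$ if it is a crosscut, and $\diam N_\gamma<s$ if it is a Jordan curve. By Proposition \ref{converse} and continuity,
$$|\ov f(z)-\ov f(\zeta)|<2^{-n-1}\quad\text{whenever }z,\zeta\in\ov\DD,\ |z-\zeta|<r.$$
So $\ov f(\zeta)$ is computed with precision $2^{-n}$ by evaluating $f$, with precision $2^{-n-1}$, at a rational point $z\in\DD$ within $r$ of $\zeta$.

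Conversely, let $\ov f$ be computable, and set
$$h(t)=\max\{|\ov f(z)-\ov f(z')|:\ z,z'\in\ov\DD,\ |z-z'|\leq t\}.$$
This function is non-decreasing and tends to $0$ with $t$. It is computable, being the maximum of $|\ov f(z)-\ov f(P(z+tu))|$ over $(z,u)\in\ov\DD\times\ov\DD$, where $P$ is the nearest-point projection onto $\ov\DD$. By Corollary \ref{side},
$$\eta(r)=r+h\bigl(200\sqrt{r/d}\,\bigr)$$
is a Carath{\'e}odory modulus. It is computable and tends to $0$ with $r$. \qed

\end{document}
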